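\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}{Definition}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\NC}{\mathit{NC}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathbf i}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\ad}{ad}

\title[A free H\"ormander theorem]{A H\"ormander theorem for free L\'evy processes and free random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L54; Secondary 60H07, 60G51}

\begin{document}

\begin{abstract}
We consider systems of stochastic differential equations with noncommutative polynomial
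coefficients, driven by free L\'evy processes. Under a Lie bracket condition we prove that the
solution has bounded conjugate variables and finite free entropy at positive times. The jumps
have to be bounded, and for non-triangular systems small, but their intensity only has to be
infinite. The same conclusions hold, uniformly, for the approximating free random walks, even
when the steps take two values. We also show that the free stochastic measures of a process with
infinite L\'evy measure have finite joint free entropy.
\end{abstract}

\maketitle

\section{Introduction}

Two lines of work meet in this paper. The first is the probabilistic proof of H\"ormander's
theorem \cite{Hor67,Mal78,Nor86}: a diffusion has a smooth density if the Lie brackets of its
vector fields span the space. The second is the calculus of processes with free increments.
Anshelevich \cite{Ans00} constructed their multiple stochastic measures using noncrossing
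partitions, with integration against such processes as the stated goal, and went on to prove an
It\^o formula \cite{Ans02}. It is natural to ask when the tuples produced by this calculus have a
regular joint distribution. For noncommuting variables the substitutes for a regular density are
Voiculescu's conjugate variables \cite{Voi98} and finite microstates free entropy \cite{Voi94}.

We answer this question for equations
\begin{equation}
\label{eq:sde}
dX_t = V_0(X_t)\,dt + \sum_{j=1}^m V_j(X_t) \# \diamond dL^j_t ,
\end{equation}
where the $V_j$ are noncommutative polynomial vector fields and the $L^j$ are freely independent
free L\'evy processes. The sign $\diamond$ means that the solution is the limit of polygonal
approximations, as for the classical Stratonovich and Marcus equations \cite{KPP95}. Our main
result is Theorem \ref{thm:main}. Suppose that a bracket condition holds and that no $L^j$ is, up
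to a drift, a free compound Poisson process. Then $X_t$ has bounded conjugate variables for
$t>0$, and it has finite free entropy if $X_0$ admits matrix approximations. For triangular
systems, which include additive noise and iterated integrals, we allow any bounded jumps. For
general systems the jumps must be smaller than a constant determined by the equation; we have
not removed this restriction.

Two features of the result have no classical counterpart. First, nothing is assumed about the
small jumps except that there are infinitely many. The classical theorems need a smooth L\'evy
measure or a lower bound on its mass near the origin \cite{Bis83,Pic96,Cas09,Kun19}, and a
classical L\'evy process with infinite L\'evy measure can itself be singular
\cite[Section 27]{Sat99}. Second, regularity appears before the limit is taken. If the $L^j$ are
replaced by free random walks with sufficiently many steps, the conclusions hold with constants
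independent of the number of steps. This is a nonlinear, multivariate relative of the
superconvergence of Bercovici and Voiculescu \cite{BV95,BHWZ22}.

Earlier regularity results mostly concern the free Brownian motion. Conjugate variables are known
to exist for semicircular perturbations \cite{Voi98} and for diffusions with nondegenerate
additive noise \cite{BS01,Dab14}. The free Malliavin calculus of Biane and Speicher \cite{BS98}
was used by Mai \cite{Mai15} to exclude atoms for a single Wigner integral; see also
\cite{Die23}. Polygonal approximations for the free Brownian motion were studied in \cite{DS13}.
We know of no published free H\"ormander theorem. The two conclusions of ours need separate
proofs, because the microstates entropy can be strictly smaller than the entropy defined through
conjugate variables \cite{OAI26,Jek26}.

We follow Malliavin's plan, but we do not vary the sizes or the times of the jumps. Instead we
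conjugate each increment by its own unitary. This is the deformation of Ioana, Peterson and Popa
\cite{IPP08}, whose generator is Voiculescu's liberation derivation \cite{Voi99}. Uniform bounds
come from the moment-cumulant method of \cite{Ans00}. The main step is a version of the Norris
lemma in the operator norm, in which the equation is tested against combinations of the diagonal
measures of \cite{Ans00}.

Section \ref{sec:def} contains the definitions. In Section \ref{sec:prel} we expand the solution
into a series and show that the limits exist. Section \ref{sec:ibp} is devoted to integration by
parts, and Section \ref{sec:norris} to the Norris lemma. The main theorem is proved in Section
\ref{sec:main}. In Section \ref{sec:ex} we treat the free stochastic measures, the free L\'evy
area and the kinetic Langevin equation.

\section{Notation and definitions}
\label{sec:def}

\subsection{Processes and arrays.}
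All random variables belong to tracial $W^\ast$-probability spaces, and every trace is denoted by
$\phi$. The norm of a tuple is the largest norm of its entries. We write $\kappa_r$ for the free
cumulants and $K$ for the Kreweras complement. If the $y$'s are free from the $b$'s, then
\cite[Theorem 14.4]{NS06}
\begin{equation}
\label{eq:mc}
\phi(y_1 b_1 \cdots y_a b_a) = \sum_{\pi \in \NC(a)} \kappa_\pi(y_1,\dots,y_a)\,
\phi_{K(\pi)}(b_1,\dots,b_a).
\end{equation}

A free L\'evy process $L$ is a stationary process with freely independent increments. As in
\cite{Ans00}, its distributions are taken to be compactly supported. Thus $\kappa_1(L_t) = tb$
and $\kappa_r(L_t) = t\int x^{r-2}\,d\sigma$ for $r \ge 2$, where $\sigma$ is a finite measure
with compact support. The L\'evy measure is $\nu = x^{-2}\sigma$ on $\R \setminus \{0\}$. We call
$\sigma$ \emph{infinitely active} if $\sigma(\{0\})>0$ or $\nu(\R) = \infty$. This excludes only
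the free compound Poisson processes with drift.

Fix a self-adjoint $d$-tuple $X_0$ and put $\B = W^\ast(X_0)$.

\begin{Defn}
\label{defn:array}
An \emph{array} with steps bounded by $\eps$ consists, for each large $n$, of self-adjoint
variables $y_{ij}$, $i \ge 1$, $1 \le j \le m$, which are free from each other and from $\B$. We
require that $\norm{y_{ij}} \le \eps$, that the distribution $\mu_{nj}$ of $y_{ij}$ does not
depend on $i$, and that as $n \to \infty$
\[
n\,\phi(y_{ij}) \to b_j, \qquad n\,x^2 \mu_{nj} \to \sigma_j \ \text{ weakly}.
\]
\end{Defn}

We denote by $\M$ the algebra generated by $\B$ and the steps. Its dependence on $n$, like that
of $y_{ij}$, is suppressed. The increments $y_{ij} = L^j_{i/n} - L^j_{(i-1)/n}$ form an array as
soon as every $\sigma_j$ is supported in $(-\eps,\eps)$, by the Fock space realization
\cite{GSS92}. So do the variables $n^{-1/2}\xi_{ij}$, for any $\eps$, if the $\xi_{ij}$ are free
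copies of a bounded centered variable.

\subsection{Vector fields.}
For an algebra $\mathcal A$ and $k \ge 1$, let
$\mathcal A^{[k]} = \mathcal A^{\otimes k} \otimes \mathcal A^{op}$. For operator algebras we
complete this in the spatial $C^\ast$-norm and use the product trace. The factors are called
\emph{legs} and are numbered $0,\dots,k$. Legs $0$ and $k$ are \emph{outer}, and the others are
\emph{inner}. We embed $\mathcal A^{[1]}$ in $\mathcal A^{[k]}$ through the outer legs, and write
\[
(c_0 \otimes \dots \otimes c_k) \# (h_1,\dots,h_k) = c_0 h_1 c_1 \cdots h_k c_k .
\]

Let $\mathcal P = \C\langle x_1,\dots,x_d\rangle$. A \emph{field of order $k$} is a column
$W \in (\mathcal P^{[k]})^d$. We fix a self-adjoint $V_0 \in \mathcal P^d$ and fields
$V_1,\dots,V_m$ of order $1$ such that $V_j \# h$ is self-adjoint for self-adjoint $h$. For a
column $U$ of polynomials in $x$ and auxiliary variables, $\partial U$ is the matrix of its free
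difference quotients with respect to $x$. The Lie bracket is
$[U,U'] = \partial U' \# U - \partial U \# U'$. For $W$ of order $k$ and
$\mathbf h = (h_1,\dots,h_k)$, define fields $\ad_0 W$ of order $k$ and $\ad_{jp} W$ of order
$k+1$ by
\begin{align*}
[V_0, W \# \mathbf h] &= (\ad_0 W) \# \mathbf h, \\
[V_j \# h, W \# \mathbf h] &= \sum_{p=0}^k (\ad_{jp} W) \# (h_1,\dots,h_p,h,h_{p+1},\dots,h_k).
\end{align*}
A \emph{bracket} is a field obtained from one of $V_1,\dots,V_m$ by finitely many of these
operations, possibly none. For $Z \in (\M^{[k]})^d$, let $\Gamma(Z) \in M_d(\M^{[1]})$ be the
matrix $ZZ^\ast$ with $\phi$ applied to the inner legs.

\begin{Defn}
\emph{H\"ormander's condition} holds at a self-adjoint tuple $X$ if there are a finite set
$\mathcal W$ of brackets and $c>0$ such that $\sum_{W \in \mathcal W} \Gamma(W(X)) \ge c$. It
holds \emph{uniformly} on a set of tuples if $\mathcal W$ and $c$ can be chosen the same for all
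of them.
\end{Defn}

For $X \in \R^d$ the condition says that the vectors $W(X)$ span $\C^d$. We call the system
\emph{triangular} if, for $j \ge 1$, the $l$-th entry of $V_j$ depends only on
$x_1,\dots,x_{l-1}$. No restriction is placed on $V_0$.

\subsection{The equation.}
Let $X^{(n)}$ start at $X_0$ and solve the ordinary differential equation
\begin{equation}
\label{eq:ode}
\frac{d}{dt} X^{(n)}_t = U_t(X^{(n)}_t), \qquad
U_t = V_0 + n \sum_{j=1}^m V_j \# y_{\lceil nt \rceil j}.
\end{equation}
Write $[t] = \lfloor nt \rfloor / n$. By the solution of \eqref{eq:sde} we mean the limit of
$X^{(n)}_{[t]}$; see Proposition \ref{prop:limit}. Polynomial equations can explode, so we assume
throughout that for some $T>0$, $R \ge 1$ and all large $n$,
\begin{equation}
\label{eq:bound}
X^{(n)} \text{ exists on } [0,T] \text{ and } \|X^{(n)}_t\| \le R \text{ there}.
\end{equation}
Lemma \ref{lem:flow} shows that this is automatic for small $T$ if $R \ge \norm{X_0}+1$ and
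$\eps$ is small, or if the system is triangular and $R$ is large.

\subsection{Regularity.}
A self-adjoint $d$-tuple $X$ has \emph{conjugate variables relative to $\B$ bounded by $C$} if
\begin{equation}
\label{eq:conj}
\abs{\phi(\partial_l P(X))} \le C \norm{P(X)}_1, \qquad
P \in \B\langle x_1,\dots,x_d\rangle, \quad 1 \le l \le d.
\end{equation}
Equivalently, $\phi(\partial_l P(X)) = \phi(\xi_l P(X))$ for some $\xi_l \in W^\ast(\B,X)$ with
$\norm{\xi_l} \le C$. The free Fisher information of $X$ is then at most $dC^2$. We denote the
microstates free entropy by $\chi$. It is upper semicontinuous under convergence in distribution
with bounded norms \cite{Voi94}. We call $X_0$ \emph{embeddable} if it is a limit in distribution
of uniformly bounded tuples of Hermitian matrices. Scalar tuples are embeddable.

\section{Preliminaries}
\label{sec:prel}

\subsection{A moment estimate.}
M\"obius inversion and H\"older's inequality give
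$\abs{\kappa_r(y)} \le 16^r \phi(\abs{y}^r)$. Hence there is a constant $C_0$ such that
\begin{equation}
\label{eq:cum}
n \abs{\kappa_r(y_{ij})} \le C_0 (16\eps)^r \quad (r \ge 1), \qquad
n \kappa_r(y_{ij}) \to \int x^{r-2}\,d\sigma_j \quad (r \ge 2).
\end{equation}
Put $\beta = 64\eps$ and choose $\delta>0$ with $2C_0\delta \le 1$. We will decrease $\delta$ as
needed. A \emph{chart} is an interval between two consecutive points $[k\delta]$, and its steps
are the $y_{ij}$ which enter \eqref{eq:ode} on that interval. There are at most $2n\delta$ values
of $i$ in a chart.

\begin{Lemma}
\label{lem:moment}
Let $I$ be a set of indices in one chart. Let $w_\ii$, $\ii \in I^a$, be the elementary tensor
whose legs are products, in a fixed order, of the steps $y_{i_1 j_1},\dots,y_{i_a j_a}$ and of
fixed elements $b$. Suppose that the $b$'s are jointly free from the steps with index in $I$. Then
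for every function $f$,
\[
\Bigl\Vert \sum_{\ii \in I^a} f(\ii)\, w_\ii \Bigr\Vert
\le \beta^a \norm{f}_\infty \prod \norm{b}.
\]
\end{Lemma}

\begin{proof}
Mixed cumulants of the steps vanish, and $\sum_{i \in I} \abs{\kappa_r(y_{ij})} \le (16\eps)^r$.
Since $\abs{\NC(a)} \le 4^a$, formula \eqref{eq:mc} gives
\[
\sum_{\ii \in I^a} \abs{\phi(y_{i_1 j_1} b_1 \cdots y_{i_a j_a} b_a)}
\le \beta^a \norm{b_1} \cdots \norm{b_a}.
\]
Let $F$ be the sum in the statement. Expand $\phi((FF^\ast)^q)$, bound the coefficients by
$\norm{f}_\infty^{2q}$, and apply this inequality in each leg. Then take the $2q$-th root and let
$q \to \infty$.
\end{proof}

\subsection{Series.}
A \emph{series} on a chart is a formal sum $F = \sum_w \sum_\ii f_w(\ii)\, w_\ii$. Here $w$ runs
over tensor products of words in the letters $x_1,\dots,x_d,y_1,\dots,y_m$. It has $\abs{w}$
letters, of which $a = a(w)$ are $y$'s, and $w_\ii$ is obtained by attaching to these the indices
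$i_1,\dots,i_a$ from the chart. For a family of series put
\[
\abs{F} = \sum_w (4R)^{\abs{w}-a} (4\beta)^a \sup \abs{f_w(\ii)},
\]
where the supremum is over $\ii$ and over the family, including the dependence on $n$ and on
time. This norm is submultiplicative. We use it entrywise for matrices of fixed size.

Substitute for $x$ a tuple of norm at most $2R$ which is free from the steps of the chart. By
Lemma \ref{lem:moment}, the part of $F$ with $\abs{w} = D$ has operator norm at most
$2^{-D}\abs{F}$. By telescoping, the value of $F$ is a Lipschitz function of the tuple, as long as
the latter stays in one algebra free from these steps.

\begin{Lemma}
\label{lem:flow}
There is $\eps_0 = \eps_0(V,R)>0$ with the following property. Suppose that $\eps \le \eps_0$ or
that the system is triangular. If $\delta$ is small, then on every chart the equations
\[
\frac{dX}{dt} = U_t(X), \qquad \frac{dJ}{dt} = \partial U_t(X)\, J, \qquad
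\frac{dJ^{-1}}{dt} = -J^{-1}\, \partial U_t(X),
\]
with initial values $x$, $1$, $1$, are solved by families of series of finite norm. Switching off
$V_0$ on an interval of length $\eta$ changes them by $O(\eta)$ in this norm. If
$\eps \le \eps_0$, then $\abs{X - x} \le C(V,R)(\eps + \delta)$.
\end{Lemma}

\begin{proof}
Integration with respect to $dt$ has norm at most $2\delta$. The map
\[
(A,A') \mapsto \int^t A_s\, n y_{\lceil ns \rceil j}\, A'_s\, ds,
\]
with the step placed in any one leg, has norm at most $4\beta$. Indeed, each new coefficient is
an average, over an interval of length $1/n$, of a product of old ones. Polynomials are bounded
and Lipschitz on the ball $\abs{X-x} \le 1$. So for small $\eps$ and $\delta$ the Picard maps of
the three equations are contractions, and the last assertion follows as well.

In the triangular case, solve for the coordinates of $X$ one after another in terms of
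$A = \int^t V_0(X_s)\,ds$. This expresses $X$ as a bounded Lipschitz function of $A$ on the ball
$\abs{A} \le 1$, and the remaining equation for $A$ is a contraction for small $\delta$. The
linear equations are treated in the same way, since $\partial(V_j \# h)$ is strictly triangular.
In both cases, switching off $V_0$ perturbs the contractions by $O(\eta)$.
\end{proof}

From now on we assume the hypothesis of Lemma \ref{lem:flow}. Substituting for $x$ the value of
$X^{(n)}$ at the beginning of the chart recovers $X^{(n)}$. Multiplying over the charts, we obtain
the Jacobian $J_t \in M_d(\M^{[1]})$ on $[0,T]$. Both $J_t$ and $J_t^{-1}$ are bounded uniformly
in $n$.

For a field $W$ put $Z^W_t = J_t^{-1} W(X^{(n)}_t)$. By the chain rule, the derivative of
$Z^W_t \# \mathbf h$ is $J_t^{-1} \# [U_t, W \# \mathbf h](X_t^{(n)})$. In other words,
\begin{equation}
\label{eq:Z}
\frac{d}{dt} Z^W_t = Z^{\ad_0 W}_t + n \sum_{j,p} Z^{\ad_{jp} W}_t \#_p\, y_{\lceil nt \rceil j},
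\end{equation}
where $\#_p$ inserts the step between legs $p$ and $p+1$ and merges them. On the first chart this
is an identity of series.

\subsection{The existence of the limits.}

\begin{Prop}
\label{prop:limit}
For $t \le T$, the tuples $X^{(n)}_{[t]}$ converge in distribution, jointly with $\B$, to a tuple
$X_t$ whose distribution depends on the array only through $(b_j,\sigma_j)$. If the steps are the
increments of $L^1,\dots,L^m$, the convergence holds in $L^2$.
\end{Prop}

\begin{proof}
Stop the iteration of Lemma \ref{lem:flow} after finitely many steps, and compose over the
charts. This approximates $X^{(n)}_{[t]}$ in norm, uniformly in $n$, by finite sums of expressions
\[
\sum_\ii f_n(\ii)\, c_0 y_{i_1 j_1} c_1 \cdots y_{i_a j_a} c_a, \qquad c_l \in \B .
\]
Here $f_n(\ii)$ is the average over the cell $\prod_l ((i_l-1)/n, i_l/n]$ of a bounded function
$f$ of $a$ times, of $[t]$, and of the endpoints of the charts. The function $f$ does not depend
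on $n$, and it is a polynomial on each region where the order of its arguments is fixed.

By \eqref{eq:mc}, a mixed moment of such expressions is a finite sum over $\pi$. Each summand is
a constant, times one factor $n\kappa_r$ for each block, times the integral of the product of the
$f_n$ over one time for each block. For almost every choice, these times differ from each other,
from $t$, and from the points $k\delta$. Each $f_n$ then converges to the mean of the limits of
$f$ over the orderings of its coinciding arguments. Dominated convergence and \eqref{eq:cum} prove
the first assertion.

For increments, write the expressions for $n$ and $n'$ on the common mesh $1/(nn')$. The same
computation shows that their inner product has a limit as $n,n' \to \infty$. So they form a
Cauchy sequence in $L^2$.
\end{proof}

\section{Integration by parts}
\label{sec:ibp}

Let $\iota = (i,j)$ run over the indices with $i \le nT$. Adjoin to $\M$ a free family
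$s = (s_\iota)$ of standard semicircular variables. Let $\alpha_\theta$ be the trace-preserving
automorphism which fixes $\B$ and $s$ and sends $y_\iota$ to
$e^{\mathrm i\theta s_\iota} y_\iota e^{-\mathrm i\theta s_\iota}$. A dot denotes the derivative
of $\alpha_\theta$ at $\theta = 0$. For a row $A = (A_\iota)$ over $\M^{[1]}$, put
$A \# s = \sum_\iota A_\iota \# s_\iota$.

A sequence of elements, or of matrices over $\M^{[1]}$, is called \emph{smooth} if it is bounded
and its distance in the operator norm from the polynomials of degree at most $D$ in $X_0,y,s$ is
$O(D^{-q})$ for every $q$, uniformly in $n$. For elements of $\M$ or $\M^{[1]}$ the polynomials
should not involve $s$. The size of the matrices may depend on $n$.

\begin{Lemma}
\label{lem:smooth}
\begin{enumerate}
\item Products and adjoints of smooth sequences are smooth. If $\gamma$ is smooth and
$\gamma \ge c > 0$, then $\gamma^{-1}$ is smooth.
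\item If $F$ is a smooth sequence of elements, then $\dot F$ and $\ddot F$ exist and are bounded
uniformly in $n$. They are the limits of the derivatives of the approximating polynomials.
\item $\norm{A \# s} \le 2\norm{A}$ and $\phi((A \# s)(A' \# s)^\ast) = \phi(A A'^\ast)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For the inverse, approximate $1/x$ on $[c/2, 2\sup\norm{\gamma}]$ by polynomials of degree $D$
with geometrically small error, and evaluate them at a self-adjoint approximant of $\gamma$ of
degree $D$. The rest of (1) is clear.

If $P$ has degree $D$, then $\alpha_\theta(P)$ is an entire function of exponential type at most
$4D$, with norm $\norm{P}$ on the real line. Bernstein's inequality gives
$\|\dot P\| \le 4D\norm{P}$ and $\|\ddot P\| \le (4D)^2\norm{P}$. Write $F$ as the telescoping sum
of its approximants of degrees $2^k$ to get (2).

For (3), realize $s_\iota = \ell_\iota + \ell_\iota^\ast$ with
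$\ell_\iota^\ast c\, \ell_{\iota'} = \delta_{\iota\iota'}\phi(c)$ for $c \in \M$. Then
$(A \# \ell)^\ast(A \# \ell)$ and $(A \# \ell^\ast)(A \# \ell^\ast)^\ast$ are the two partial
traces of $AA^\ast$. The identity follows from \eqref{eq:mc}.
\end{proof}

\begin{Thm}
\label{thm:crit}
Let $F$ be a smooth sequence of self-adjoint $d$-tuples in $\M$, with $\dot F = \Xi \# s$ for a
smooth matrix $\Xi$. Suppose that the Malliavin matrix $\gamma = \Xi\Xi^\ast$ satisfies
$\gamma \ge c > 0$ for all large $n$. Then there is a constant $C$ such that, for these $n$, $F$
has conjugate variables relative to $\B$ bounded by $C$. If $X_0$ is embeddable, then also
$\chi(F) \ge -C$.
\end{Thm}

\begin{proof}
By Lemma \ref{lem:smooth}, $\Theta = \gamma^{-1}\Xi$ and $Y = \Theta \# s$ are smooth. So
$\|\dot Y\| \le C_1$, with $C_1$ independent of $n$. The derivative of $P(F)$ is
$(\partial P(F)\,\Xi) \# s$, and $\Xi\Theta^\ast = 1$. Since $\alpha_\theta$ preserves the trace,
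\[
\phi(\partial_l P(F)) = \phi\bigl( ((\partial P(F)\,\Xi) \# s)\, Y_l^\ast \bigr)
= -\phi\bigl( P(F)\, \dot Y_l^\ast \bigr).
\]
This gives \eqref{eq:conj}.

For the entropy, fix $n$ and $0<\zeta<1$. By Lemma \ref{lem:smooth} we can choose polynomial
approximants $F' = F'^\ast$ and $\Theta'$ such that, with $\dot F' = \Xi' \# s$,
$Y' = \Theta' \# s$ and $A = 1 - \Xi'\Theta'^\ast$,
\[
\norm{F'-F} \le \zeta, \qquad \|\dot Y'\| \le C_1+1, \qquad \sum_{k,l}\norm{A_{kl}}_2^2 \le \zeta^2 .
\]
Now evaluate these polynomials on $N \times N$ matrices. Replace $X_0$ by its deterministic
approximations, each $y_\iota$ by a deterministic approximation conjugated by a Haar unitary, and
each $s_\iota$ by a GUE matrix. Let $G$ be a further $d$-tuple of GUE matrices, and take all the
random matrices independent. We use the inner product
$\langle e,e' \rangle = N\operatorname{Tr}(e'^\ast e)$, for which a GUE matrix is a standard
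Gaussian vector.

Put $H = F' + \zeta G$. Let $f$ be a test function on the space of Hermitian $d$-tuples, and let
$e$ be a vector in that space. Conjugating each $y_\iota$ by $e^{\mathrm i\theta s_\iota}$
preserves the joint law of all the matrices. Differentiating at $\theta=0$ and averaging the
left-hand side over $s$, we get
\[
\mathbb E\, df(H)[(\Xi'\Theta'^\ast) \# e]
= \mathbb E \bigl( df(H)[\Xi' \# s]\, \langle e, Y' \rangle \bigr)
= -\mathbb E \bigl( f(H) \langle e, \dot Y' \rangle \bigr),
\]
where $df$ is extended complex linearly. Gaussian integration by parts in $G$ gives
$\mathbb E\, df(H)[A \# e] = \zeta^{-1}\mathbb E (f(H) \langle e, A^\ast \# G \rangle)$. Adding the
two identities, we see that the classical Fisher information of $H$ satisfies
\[
\mathcal I(H) \le \mathbb E\, \langle S,S \rangle, \qquad S = \zeta^{-1} A^\ast \# G - \dot Y' .
\]
By asymptotic freeness \cite{Voi91}, $\limsup_N N^{-2}\mathcal I(H) \le C_2$, where
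$C_2 = (1+\sqrt d\,(C_1+1))^2$. Stam's isoperimetric inequality \cite{DCT91} says that a random
vector in $\R^k$ has entropy $h \ge \frac k2 \log(2\pi \mathrm e k/\mathcal I)$. Hence
\[
\liminf_N N^{-2} h(H) \ge \frac d2 \log \frac{2\pi \mathrm e d}{C_2}.
\]

Let $g$ be a standard semicircular $d$-tuple free from $\M$, and let $\Omega$ be a microstate set
for $F'+\zeta g$ with a large norm cutoff. Then $\mathbb P(H \in \Omega) \to 1$ and
$\mathbb E \langle H,H \rangle = O(N^2)$. Split the entropy according to the event
$H \in \Omega$, and use the Gaussian bound on its complement. This gives
$h(H) \le \mathbb P(H \in \Omega)\log\operatorname{vol}\Omega + o(N^2)$. The volume for our inner
product includes the normalizing factor in the definition of $\chi$. Therefore
$\chi(F'+\zeta g) \ge \frac d2 \log(2\pi \mathrm e d/C_2)$. Let $\zeta \to 0$ and use upper
semicontinuity.
\end{proof}

\begin{Lemma}
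\label{lem:der}
The sequence $F = X^{(n)}_{[t]}$ is smooth, and $\dot F = \Xi \# s$ with $\Xi$ smooth. Moreover
$\Xi\Xi^\ast = J_{[t]}\, \mathcal C_t\, J_{[t]}^\ast$, where
\[
\mathcal C_t = \sum_{i \le nt}\sum_j \bar Z_{ij}\, (y_{ij} \otimes 1 - 1 \otimes y_{ij})^2\, \bar Z_{ij}^\ast,
\qquad \bar Z_{ij} = n \int_{(i-1)/n}^{i/n} Z^{V_j}_u\,du .
\]
\end{Lemma}

\begin{proof}
The path $\alpha_\theta(X^{(n)})$ solves \eqref{eq:ode} with conjugated steps, and
$\dot y_\iota = \mathrm i(1 \otimes y_\iota - y_\iota \otimes 1) \# s_\iota$. Variation of
constants gives
\[
\Xi_{ij} = \mathrm i\, J_{[t]}\, \bar Z_{ij}\, (1 \otimes y_{ij} - y_{ij} \otimes 1), \qquad i \le nt,
\]
and the other columns vanish. This proves the formula.

Smoothness follows by induction on the charts. Truncate a series at $\abs{w} \le D$, and replace
the initial value by a polynomial approximant of degree $D$ in the earlier variables. The result
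has degree at most $D^2$, and the error is $O(2^{-D})$ plus a constant times the error in the
initial value. This applies to $X$, $J$ and $J^{-1}$. It also applies to the block of columns
$\bar Z_{ij}(1 \otimes y_{ij} - y_{ij} \otimes 1)$ belonging to a chart. Indeed, the contribution
of one word to that block, multiplied by its adjoint, is a sum of the kind estimated in Lemma
\ref{lem:moment}.
\end{proof}

\section{The free Norris lemma}
\label{sec:norris}

Fix $0 < t \le \min(\delta,T)$, so that we work in the first chart with $x = X_0$. Let $v = v_n$
be unit vectors in $L^2(\M^{[1]})^d$, given for infinitely many $n$. We regard $v$ as a vector in
$L^2(\M^{[k]})^d$ by placing $1$ in the inner legs. Then
$\norm{Z^\ast v}^2 = \langle \Gamma(Z)v,v \rangle$. Arrows refer to $n \to \infty$, and this limit
is always taken first.

\subsection{Regular times.}
The algebra $\M$ is the free product of $\B$ and the algebras $W^\ast(y_{ij})$. So $L^2(\M)$ and
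$L^2(\M^{op})$ are spanned by reduced words. Let $P^p_{il}$ be the projection onto the words whose
$l$-th letter, in the outer leg $p$, comes from a step with first index $i$. The measures
\[
\sum_{p,i,l} l^{-2}\, \|P^p_{il} v\|^2\, \delta_{i/n}
\]
on $[0,t]$ have bounded mass. Pass to a subsequence along which they converge to a measure
$\lambda$. We call $u \in (0,t)$ \emph{regular} if $\lambda([u,u+\eta]) \le C_u \eta$ for some
$C_u$ and all $\eta>0$. By Lebesgue's differentiation theorem, almost every $u$ is regular.

Fix a regular $u$ and a small $\eta>0$. Let $I = \{i : [u] < i/n \le [u+\eta]\}$, and call the
steps with $i \in I$ \emph{new}. Let $E$ be the conditional expectation, in every leg, onto the
algebra generated by $\B$ and the other steps. Let $p_D$ be the projection onto the tensors of
reduced words which have no new letter among the first $D$ letters of any leg. Then
\begin{equation}
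\label{eq:reg}
\limsup_n \norm{(1-p_D)v} \le D \sqrt{C_u \eta}.
\end{equation}

An operator has \emph{length} at most $D$ if it is a linear combination of tensors whose legs are
products of at most $D$ elements of the free factors. For such $Y$,
\begin{equation}
\label{eq:jones}
p_D\, Y\, p_D = p_D\, E(Y)\, p_D, \qquad (1-p_{D'})\, E(Y)\, p_{D+D'} = 0 .
\end{equation}
Indeed, $Y - E(Y)$ is spanned by tensors of reduced words containing a new letter. When such a
word acts on a word in the range of $p_D$, the new letter cannot cancel, and it remains among the
first $D$ letters. The second identity holds because $E(Y)$ creates no new letter and removes at
most $D$ letters.

\begin{Lemma}
\label{lem:key}
Let $Y = \sum_{D \ge 1} Y_D$ be a row depending on $n$ and on $\eta$, where $\eta$ ranges over a
set accumulating at $0$. Suppose that $Y_D$ has length at most $D$, that
$\norm{Y_D} \le C2^{-D}$ and $\norm{E(Y_D)} \le C\eta 2^{-D}$, and that $Yv \to 0$ for each
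$\eta$. Put $e_D = \limsup_n \norm{E(Y_D Y_D^\ast)}^{1/2}$. Then, as $\eta \to 0$,
\[
\limsup_n \norm{E(Y)v} \le 2\sqrt{C_u\eta}\, \sum_D D\, e_D + o(\eta).
\]
\end{Lemma}

\begin{proof}
Let $D_0 = \lceil 2\log_2(1/\eta) \rceil$ and $P = p_{2D_0}$. The terms with $D > D_0$ have total
norm $O(\eta^2)$. So $\norm{E(Y)v}$ is at most
\[
\norm{PYv} + \sum_{D \le D_0} \norm{P(Y_D - E(Y_D))v}
+ \sum_{D \le D_0} \norm{(1-P)E(Y_D)v} + O(\eta^2).
\]
The first term tends to $0$. In the first sum we may replace $v$ by $(1-p_D)v$, by
\eqref{eq:jones}. Applying \eqref{eq:jones} to $Y_D Y_D^\ast$, we also see that $\norm{PY_D}$, like
$\norm{E(Y_D)}$, is at most $\norm{E(Y_D Y_D^\ast)}^{1/2}$. By \eqref{eq:reg}, this sum gives the
main term. In the second sum we may replace $v$ by $(1-p_{3D_0})v$, so it is
$O(\eta^{3/2}D_0) = o(\eta)$.
\end{proof}

\subsection{Testing against small jumps.}
By a \emph{term} of a series we mean the part corresponding to one word $w$ and one choice of
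which of its $y$-letters are new. If its coefficient is $f$, we call
$R^{\abs{w}-a}\beta^a \norm{f}_\infty$ its \emph{size}. The size bounds the operator norm, and the
sizes of the terms of $F$ with $\abs{w} = D$ add up to at most $2^{-D}\abs{F}$.

\begin{Lemma}
\label{lem:block}
Consider a term of size $z$ with $r \ge 1$ new letters. Its image under $E$ is the sum of a
\emph{one-block part} and a remainder of norm at most $C\eta^2 z$. The one-block part vanishes
unless all the new letters lie in one leg and have the same $j$. In that case it is
$\kappa_r(y_{1j})$ times an operator of norm at most $\abs{I}\beta^{-r}z$, which depends only on
the values of the coefficient where all the new indices coincide.
\end{Lemma}

\begin{proof}
Use \eqref{eq:mc} with the new steps as the $y$'s. In each leg, $E$ is a sum over noncrossing
partitions $\pi$ of the new letters. The summand is $\kappa_\pi$, times the product of the letters
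not enclosed by a block, times the traces of the products of the enclosed letters, grouped by
$K(\pi)$. For fixed $\pi$ and fixed new indices, Lemma \ref{lem:moment} bounds the sum over the
remaining indices; we regard the traced factors as additional legs. By \eqref{eq:cum}, summing
over the index of a block with $r'$ elements contributes at most $2C_0\eta(16\eps)^{r'}$. The
remainder consists of the cases with at least two blocks in total.
\end{proof}

Fix $j$, a leg $p$, and a real polynomial $g$. Let $G_i$ be $y_{ij}\,g(y_{ij})$ placed in leg $p$.
Thus $\sum_{i \in I} G_i$ approximates a linear combination of diagonal measures. The norms of
$\sum_{i \in I} G_i$ and $\sum_{i \in I} G_i^2$ are bounded, by Lemma \ref{lem:moment}.

\begin{Lemma}
\label{lem:test}
Let $\ell \ge 1$. Let $(F_i)_{i \in I}$ be rows of series, with $\abs{F}$ bounded independently of
$\eta$, all of whose monomials contain at least $\ell$ new letters. Let $F_i'$ be the part with
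exactly $\ell$ new letters. If $\sum_i G_i F_i v \to 0$, then
\[
\limsup_n \Bigl\Vert E\Bigl( \sum_{i \in I} G_i F_i' \Bigr) v \Bigr\Vert
\le C\eta\, \|x^\ell g\|_{L^2(\sigma_j)} + o(\eta),
\]
where $C$ does not depend on $g$.
\end{Lemma}

\begin{proof}
Let $Y = \sum_i G_i F_i$, and let $Y_D$ collect the terms of $F$ with $\abs{w} = D-1$. Since $G_i$
lies in a single free factor, $Y_D$ has length at most $D$. The bounds required in Lemma
\ref{lem:key} follow from Lemma \ref{lem:block}, with a constant depending on $g$.

Take a term of $F$ of size $z$ with $r \ge \ell$ new letters, and let $Y'$ be its contribution to
$Y$. Expand $g$ into monomials and apply Lemma \ref{lem:block} to $Y'$ and to $Y'Y'^\ast$. The
one-block parts belonging to different monomials differ only in the cumulant in front. Adding
them up and using \eqref{eq:cum}, we get
\begin{align*}
\limsup_n \norm{E(Y')} &\le \Bigl( \eta\beta^{-r} \Bigl\vert \int x^{r-1} g\,d\sigma_j \Bigr\vert
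 + C_g\eta^2 \Bigr) z, \\
\limsup_n \norm{E(Y'Y'^\ast)} &\le \Bigl( \eta\beta^{-2r} \int x^{2r} g^2\,d\sigma_j
 + C_g\eta^2 \Bigr) z^2 .
\end{align*}
Recall that $\sigma_j$ is supported in $[-\eps,\eps]$. The second inequality therefore gives
$e_D \le C2^{-D}(\sqrt\eta\,\|x^\ell g\| + C_g\eta)$. By the first inequality and Cauchy--Schwarz,
the terms with $r>\ell$ contribute at most $C\eta\|x^\ell g\| + O(\eta^2)$ to $E(Y)$. Now apply
Lemma \ref{lem:key}.
\end{proof}

The next lemma is the only place where the activity of the noise is used.

\begin{Lemma}
\label{lem:g}
Suppose that $\ell = 1$ and $\sigma$ is infinitely active, or that $\ell \ge 1$ and
$\nu(\R) = \infty$. Then there are real polynomials $g$ with $\int x^{\ell-1}g\,d\sigma = 1$ and
$\|x^\ell g\|_{L^2(\sigma)}$ arbitrarily small.
\end{Lemma}

\begin{proof}
Let $g_\zeta = x^{\ell-1}/(x^{2\ell}+\zeta)$ and $A_\zeta = \int x^{\ell-1}g_\zeta\,d\sigma$. Then
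$\|x^\ell g_\zeta\|^2 \le A_\zeta$, and $A_\zeta \to \infty$ as $\zeta \downarrow 0$. Approximate
$g_\zeta/A_\zeta$ by polynomials, uniformly on the support of $\sigma$, and normalize.
\end{proof}

\subsection{Brackets.}
Call $q \in \mathcal P$ a \emph{relation} at time $u$ if $\|q(X^{(n)}_{[u]})\|_2 \to 0$. By
Proposition \ref{prop:limit}, this does not depend on the subsequence. Call a field $W$
\emph{null} if $(Z^W_{[u]})^\ast v \to 0$ for every regular $u$.

\begin{Thm}[free Norris lemma]
\label{thm:norris}
Let all the $\sigma_j$ be infinitely active, and suppose that
$\langle \mathcal C_t v,v \rangle \to 0$. Suppose also that either the $v_n$ are bounded in the
operator norm, or there is no nonzero relation at any time in $(0,t]$. Then every bracket is null.
\end{Thm}

\begin{proof}
Fix a regular $u$, and use only those $\eta$ for which $u' = u+\eta$ is regular. We write $X_u$,
$Z_u$ and $Z_{u'}$ for the values at $[u]$ and $[u']$ with mesh $1/n$. Error terms $O(\cdot)$ in
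series refer to the series norm.

\emph{Step 1: $V_j$ is null.} Put
$F_i = (y_{ij} \otimes 1 - 1 \otimes y_{ij})\bar Z_{ij}^\ast$ and $p=0$. Then
$\sum_i \norm{F_i v}^2 \le \langle \mathcal C_t v,v \rangle$, so $\sum_i G_i F_i v \to 0$ by
Cauchy--Schwarz. By Lemma \ref{lem:flow}, the part of $\bar Z_{ij}$ without new letters is
$Z^{V_j}_u + O(\eta)$. So for $\ell=1$, up to an error tending to $0$ with $1/n$,
\[
E\Bigl( \sum_i G_i F_i' \Bigr) = \eta \Bigl( \int g\,d\sigma_j \Bigr) (Z^{V_j}_u)^\ast + O(\eta^2).
\]
Apply Lemma \ref{lem:test}, divide by $\eta$, let $\eta \to 0$, and then choose $g$ by Lemma
\ref{lem:g}. This gives $(Z^{V_j}_u)^\ast v \to 0$.

For the remaining steps let $W$ be a null field of order $k$, and write $Z = Z^W$. Let $\hat Z$ be
the series $Z_{u'}$ computed with $V_0$ switched off after time $[u]$. Then
$Z_{u'} = \hat Z + O(\eta)$, and the part of $\hat Z$ without new letters is $Z_u$. Let $Q$ be the
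\emph{diagonal part} of $\hat Z$, formed by the monomials which contain exactly one of the new
steps, possibly several times. Setting the other new steps equal to zero and iterating
\eqref{eq:Z}, we find
\begin{equation}
\label{eq:Q}
Q = \sum_{r \ge 1} Q_r, \qquad
Q_r = \frac{1}{r!} \sum_{j,p_1,\dots,p_r}\ \sum_{i \in I}
Z_u^{\ad_{jp_r} \cdots \ad_{jp_1} W} \# y_{ij},
\end{equation}
where $y_{ij}$ is inserted in all the $r$ positions created by the brackets. Since $Q_r$ is a part
of $\hat Z$ with $\abs{w} \ge r$, we have $\norm{Q_r} \le C2^{-r}$.

\emph{Step 2: $W' = \ad_{jp}W$ is null.} For $q \in \mathcal P$, let $F_i$ be
$(Z_{u'} - Z_u)^\ast$ multiplied on the left, in leg $p$, by $q(X_u)$. Since $W$ is null,
$\sum_i G_i F_i v \to 0$. The part of $Z_{u'} - Z_u$ with at most one new letter is
$Q_1 + O(\eta)$, and the part without new letters is $O(\eta)$. We keep the latter out of Lemma
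\ref{lem:test} as follows. Call it $N$, and note that
$\|E(\sum_i G_i\, q(X_u) N^\ast)\| = O(\eta^2)$, while the terms of
$\sum_i G_i\, q(X_u) N^\ast$ add only $O(\eta^{3/2}2^{-D})$ to $e_D$. So the proof of Lemma
\ref{lem:test} with $\ell=1$ applies with $N$ included, and its conclusion is unchanged.

By Lemma \ref{lem:block} and \eqref{eq:Q}, up to an error tending to $0$ with $1/n$,
\[
E\Bigl( \sum_i G_i F_i' \Bigr) = \eta \Bigl( \int g\,d\sigma_j \Bigr) S_q + O(\eta^2).
\]
Here $S_q$ is obtained from $(Z^{W'}_u)^\ast$ by applying $\phi(q(X_u)\,\cdot\,)$ to leg $p+1$ if
$p<k$, and to leg $k$ if $p=k$. In both cases this is an inner leg. As in Step 1 we conclude that
$S_q v \to 0$ for every $q$. Separating that leg, write
$Z^{W'}_u = \sum_\alpha A_\alpha \otimes q_\alpha(X_u)$, a finite sum with bounded $A_\alpha$. Then
\[
\|(Z^{W'}_u)^\ast v\|^2 = \sum_\alpha \langle S_{q_\alpha} v, A_\alpha^\ast v \rangle \to 0 .
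\]

\emph{Step 3: $Q^\ast v \to 0$.} It is enough to treat one sum
$\sum_{i \in I} Z^{W'}_u \# y_{ij}$ from \eqref{eq:Q}. By Step 2, $W'$ is null. Take a
finite-dimensional space of polynomials containing the inner legs of $W'$. Choose a basis of it
which is orthogonal for the semidefinite form $\lim_n \phi(q(X_u)^\ast q'(X_u))$. Expanding the
inner legs, write
\[
Z^{W'}_u = \sum_\alpha A_\alpha \otimes m_\alpha(X_u), \qquad A_\alpha \in (\M^{[1]})^d,
\]
where the $m_\alpha$ are distinct tensor products of basis elements. Our sum equals
$\sum_\alpha A_\alpha T_\alpha$, where
$T_\alpha = \sum_{i \in I} (1 \otimes m_\alpha(X_u) \otimes 1) \# y_{ij}$. By Lemma
\ref{lem:moment}, $T_\alpha$ is bounded.

If no factor of $m_\alpha$ is a relation, then $A_\alpha^\ast v \to 0$, because $W'$ is null and
the $m_\alpha(X_u)$ are asymptotically orthogonal. Otherwise, by hypothesis, the $v_n$ are bounded
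in the operator norm. In the expansion of $\phi(T_\alpha T_\alpha^\ast)$ by \eqref{eq:mc}, every
summand contains a trace with the relation as a factor. So $\norm{T_\alpha}_2 \to 0$. In both
cases $T_\alpha^\ast A_\alpha^\ast v \to 0$.

\emph{Step 4: $\ad_0 W$ is null.} Let $Y = (Z_{u'} - Z_u - Q)^\ast$. Then $Yv \to 0$ by Step 3.
Setting all the new steps equal to zero in \eqref{eq:Z}, we see that the part of $Y$ without new
letters is $n^{-1}\abs{I}\,(Z_u^{\ad_0 W})^\ast + O(\eta^2)$. The diagonal part of $Y$ is
$O(\eta)$, and $\abs{Y} = O(1)$. Only the diagonal part enters the one-block parts in Lemma
\ref{lem:block}. Therefore, grading $Y$ by the length of the words,
\[
E(Y) = n^{-1}\abs{I}\,(Z_u^{\ad_0 W})^\ast + O(\eta^2), \qquad e_D \le C\eta 2^{-D}.
\]
Lemma \ref{lem:key} gives $\eta \limsup_n \|(Z_u^{\ad_0 W})^\ast v\| = o(\eta)$, as required.

The theorem follows from Steps 1, 2 and 4 by induction.
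\end{proof}

\section{The free H\"ormander theorem}
\label{sec:main}

\begin{Thm}[free H\"ormander theorem]
\label{thm:main}
Consider an array with steps bounded by $\eps$ and with $\sigma_1,\dots,\sigma_m$ infinitely
active. Assume \eqref{eq:bound} and one of the following.
\begin{enumerate}
\item[(a)] H\"ormander's condition holds at $X_0$, and $\eps \le \eps_1$, where
$\eps_1>0$ is a constant depending only on $V_0,\dots,V_m$, $R$ and $X_0$.
\item[(b)] The system is triangular, and H\"ormander's condition holds uniformly on the tuples of
norm at most $R$.
\end{enumerate}
Then for every $t \in (0,T]$ there are $C$ and $n_0$ such that the solution $X_t$ of
\eqref{eq:sde}, and all the approximations $X^{(n)}_{[t]}$ with $n \ge n_0$, have conjugate
variables relative to $W^\ast(X_0)$ bounded by $C$. If $X_0$ is embeddable, their microstates free
entropies are at least $-C$.
\end{Thm}

\begin{proof}
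In case (a), Lemma \ref{lem:flow} shows that $\|X^{(n)}_u - X_0\| \le C(V,R)(\eps+\delta)$ on the
first chart. Since $\Gamma(W(X))$ is a Lipschitz function of $X$ on bounded sets, we can choose
$\eps_1$ and $\delta$ so that H\"ormander's condition holds uniformly at these points. In case (b)
this is assumed. Now $\Gamma(Z^W_u) = J_u^{-1}\Gamma(W(X^{(n)}_u))(J_u^{-1})^\ast$, and $J_u$ is
bounded. So there is $c>0$ such that, on the first chart,
\[
\sum_{W \in \mathcal W} \|(Z^W_u)^\ast v\|^2 \ge c \quad \text{for all unit vectors } v .
\]
Therefore, for $t \le \delta$, no sequence $v_n$ satisfies the hypotheses of Theorem
\ref{thm:norris}. We use this twice.

First we show that there are no nonzero relations at any time $t \le \min(\delta,T)$. Suppose that
$q$ is one of least degree. It is not constant. The sequence $F = q(X^{(n)}_{[t]})$ is smooth, so
\[
\|\dot F\|_2^2 = -\phi(\ddot F F^\ast) \le \|\ddot F\|\, \norm{F}_2 \to 0 .
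\]
By Lemmas \ref{lem:smooth} and \ref{lem:der}, the left-hand side equals
$\langle \mathcal C_t v,v \rangle$ with $v = J_{[t]}^\ast\, \partial q(X^{(n)}_{[t]})^\ast$. These
vectors are bounded in the operator norm. If $\norm{v}_2$ did not tend to $0$, we could normalize
them along a subsequence and satisfy the hypotheses of Theorem \ref{thm:norris}. Hence
$\partial_l q(X^{(n)}_{[t]}) \to 0$ in $L^2$ for every $l$. By minimality, the limiting inner
product is definite on the polynomials of lower degree, and so on their tensor products. Thus all
$\partial_l q$ vanish and $q$ is constant, a contradiction.

Now Theorem \ref{thm:norris} applies to arbitrary unit vectors. It follows that for each
$t \le \min(\delta,T)$ there is $c_t>0$ with $\mathcal C_t \ge c_t$ for all large $n$. Since
$\mathcal C_t$ increases with $t$, the same holds for all $t \le T$. The matrices $J_{[t]}^{-1}$
are bounded, so the Malliavin matrix in Lemma \ref{lem:der} is bounded below. Theorem
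\ref{thm:crit} gives the assertions about $X^{(n)}_{[t]}$. They pass to $X_t$ by Proposition
\ref{prop:limit}, because \eqref{eq:conj} is preserved in the limit and $\chi$ is upper
semicontinuous.
\end{proof}

The hypothesis on the noise cannot be dropped. If $L$ is a free compound Poisson process with
drift, then $L_t$ has an atom for small $t$, and the conclusion fails for $dX = dL$.

\begin{Cor}
Under the hypotheses of Theorem \ref{thm:main}, no nonconstant self-adjoint polynomial in $X_t$
has an atom. If $d \ge 2$, then $W^\ast(X_t)$ is a factor without property $\Gamma$. If in
addition $X_0$ is embeddable, this factor is prime and has no Cartan subalgebra. The same holds
for $X^{(n)}_{[t]}$, $n \ge n_0$.
\end{Cor}

\begin{proof}
The first two properties hold for all tuples with finite free Fisher information
\cite{MSW17,CS16,Dab10}. The last two hold for all tuples with finite microstates free entropy
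and $d \ge 2$ \cite{Ge98,Voi96}.
\end{proof}

\section{Examples}
\label{sec:ex}

\subsection{Free stochastic measures}
Let $\Delta_l$ and $\psi_l$ be the diagonal and stochastic measures \cite{Ans00} of a free L\'evy
process on a bounded interval. For the free Brownian motion and the free Poisson process they are
all polynomials in a single variable. An infinite L\'evy measure produces the opposite behavior.

\begin{Prop}
If $\nu(\R) = \infty$, then for every $d$ the tuples $(\Delta_1,\dots,\Delta_d)$ and
$(\psi_1,\dots,\psi_d)$ have bounded conjugate variables and finite free entropy.
\end{Prop}

\begin{proof}
We may take the interval to be $[0,1)$. Let $y_i$ be the increments and $\B = \C$. The tuple
$F_l = \sum_{i \le n} y_i^l$ converges to $(\Delta_l)$. Its derivative is given by
$\Xi_{li} = \mathrm i(1 \otimes y_i^l - y_i^l \otimes 1)$. Both are smooth, by Lemma
\ref{lem:moment} applied on each chart.

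Suppose that $\Xi^\ast v \to 0$ for unit vectors $v = (v^1,\dots,v^d)$, along a subsequence.
Assume by induction that $v^l \to 0$ for $l<\ell$. Apply Lemma \ref{lem:test}, which does not
involve the equation, to the rows whose $l$-th entry is $y_i^l \otimes 1 - 1 \otimes y_i^l$ for
$l \ge \ell$ and $0$ otherwise. With $p=0$ it gives
\[
\eta\, \Bigl\vert \int x^{\ell-1}g\,d\sigma \Bigr\vert\, \limsup_n \|v^\ell\|
\le C\eta\,\|x^\ell g\| + o(\eta).
\]
By Lemma \ref{lem:g}, $v^\ell \to 0$. Thus $v \to 0$, which is absurd. So $\Xi\Xi^\ast$ is bounded
below, and Theorem \ref{thm:crit} applies.

By the free Kailath--Segall formula \cite{Ans00}, $\psi_l$ is $\pm\Delta_l$ plus a polynomial in
$\Delta_1,\dots,\Delta_{l-1}$. This change of variables multiplies $\Xi$ by a smooth triangular
matrix with diagonal entries $\pm 1$, so Theorem \ref{thm:crit} applies again. In both cases the
bounds pass to the limit.
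\end{proof}

\subsection{Free L\'evy area}
Take $d=2$, $m=1$, $X_0=0$, $V_0=0$ and $V_1 \# h = (h, \mathrm i(x_1 h - h x_1))$. The system is
triangular, and
\[
X^{(n)}_{[t]} = \Bigl( \sum_{i \le nt} y_i,\ \mathrm i \sum_{i<i' \le nt} (y_i y_{i'} - y_{i'} y_i) \Bigr).
\]
Lemma \ref{lem:moment}, with $\eps$ enlarged so that one chart covers $[0,T]$, gives
\eqref{eq:bound} for every $T$. Since
$[V_1 \# h', V_1 \# h] = (0, 2\mathrm i(h'h - hh'))$, H\"ormander's condition holds uniformly on
bounded sets. So every infinitely active process has finite free entropy jointly with its area,
at all positive times. For the free Brownian motion the area was introduced in \cite{CD01}. The
displayed pair has finite free entropy for large $n$ even if $y_i = \pm n^{-1/2}$. Note that its
obvious matrix model has no density, because the second matrix has trace zero.

\subsection{Kinetic Langevin equation}
Let $d=2m$, write $X = (Q,P)$, and consider
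\[
dQ^j = P^j\,dt, \qquad dP^j = f_j(Q,P)\,dt + dL^j,
\]
where the $f_j$ are arbitrary self-adjoint polynomials. The fields $V_j$ are constant. Together
with the fields $\ad_0 V_j$ they form a block triangular matrix with diagonal blocks $\pm 1$, so
(b) holds. Thus, if the $L^j$ are infinitely active, the conclusions of Theorem \ref{thm:main}
hold for positions and velocities jointly, from any initial tuple, for as long as
\eqref{eq:bound} holds.

\end{document}
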